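\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfS}{\mathsf S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bfp}{\mathbf p}
\newcommand{\tbfp}{\widetilde{\mathbf p}}
\newcommand{\tkappa}{\widetilde\kappa}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\eps}{\varepsilon}
\def\d{{\partial}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theorem}{Theorem}[section]
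\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Open Hurwitz numbers with boundary branch points]{Open Hurwitz numbers with boundary branch points and B\"acklund--Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count ramified coverings of $\CP^1$ by Riemann surfaces with boundary, where the boundary is mapped to the equator and is allowed to fold, and each boundary component has weight~$N$. We prove an analog of the Frobenius formula for these numbers, in all genera and for all $N\ge 1$. Its terms are labeled by certain $N$-step B\"acklund--Darboux transformations, which take a polynomial tau-function of the KP hierarchy to a tau-function whose restriction to the first time is $u^de^{-Nu^2/2}$. Each branch point on the equator contributes the sum of the zeros of the polynomial. The formula determines the count for every number of boundary components and all their winding numbers, and it extends to targets of any genus.
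\end{abstract}


\maketitle

\section{Introduction}

Ramified coverings of the sphere by closed Riemann surfaces are counted by the Frobenius formula. This is a sum over partitions, in which each simple branch point contributes the sum of the contents of the partition. Much of the theory of Hurwitz numbers rests on it, including Okounkov's theorem~\cite{Oko00} that their generating series is a tau-function of the KP hierarchy.

\medskip

For surfaces with boundary, the guiding idea is that a boundary with weight $N$ acts as $N$ B\"acklund--Darboux transformations. It arose from the open intersection theory of Pandharipande, Solomon, and Tessler~\cite{PST24}, whose refinement by the number of boundary components was related to the Kontsevich--Penner model in~\cite{ABT17,Wan25}. Buryak, Tessler, and Troshkin~\cite{BTT25} found the same structure in Hurwitz theory. They counted maps $(C,\d C)\to(\CP^1,S^1)$ with weight $\pm N$ for each component of $\d C$, and obtained a tau-sequence of the mKP hierarchy.

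\medskip

The maps in~\cite{BTT25} have no critical points on the boundary. A generic holomorphic map $(C,\d C)\to(\CP^1,S^1)$ may have any even number of them. After doubling, the general case is the classical problem of counting real meromorphic functions with real critical values. It goes back to Arnold's work on polynomials~\cite{Arn92}. For rational functions, Shapiro and Vainshtein~\cite{SV03} gave a combinatorial description of the numbers. In arbitrary genus there are a topological field theory~\cite{AN06}, cut-and-join equations~\cite{Nat10,KLN21}, and tropical formulas and lower bounds~\cite{GMR16,Rau19}. None of these works gives an analog of the Frobenius formula. The obstacle is that a real branch point is not a central element of a group algebra, so its eigenvalues are not given by characters. Keeping track of the number of boundary components, which is the purpose of~$N$, is a further difficulty.

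\medskip

In this paper we find the formula for all~$N$, and B\"acklund--Darboux transformations again provide the answer. Consider a space $P$ of polynomials in~$u$, and enlarge it to a space $V$ by adding $N$ functions built from the Gaussian $e^{-u^2/2}$ and the error function. Require the Wronskian of $V$ to have no zeros outside the origin. Theorem~\ref{theorem:main} states that the open partition function is a sum over such spaces, and that each branch point on the equator contributes the sum of the zeros of the Wronskian of~$P$. Thus a problem with prescribed critical values is solved by a problem with prescribed critical points. The latter is a Gaussian version of the problem in the conjecture of B.~and M.~Shapiro~\cite{EG02,MTV09a}, and we show that its solutions are real too.

\medskip

The main external ingredient is the theorem of Mukhin, Tarasov, and Varchenko~\cite{MTV09b} on the Gaudin model, recalled in Appendix~\ref{section:gaudin}. We obtain the operator of a boundary branch point from a Gaudin Hamiltonian by a contraction of Holstein--Primakoff type~\cite{HP40}, and we prove that the corresponding Schubert problem degenerates without losing or gaining solutions. Related Hamiltonians appear in~\cite{FFT10,Rem19}. For $N=1$, a signed version of our operator squares to the Laplacian of the chessboard complex, which was diagonalized in~\cite{FH98}. We treat only simple ramification on the boundary, and we do not claim that our partition function is itself a tau-function.

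\medskip

Section~\ref{section:closed} recalls the Frobenius formula. In Section~\ref{section:open} we define the open Hurwitz numbers and prove Theorem~\ref{theorem:main}. We then extract the count for each topological type (Corollary~\ref{corollary:types}) and pass to an arbitrary target (Theorem~\ref{theorem:target}). Appendix~\ref{section:bd} translates the result into the language of tau-functions.

\medskip

\section{Closed Hurwitz numbers}\label{section:closed}

For a partition $\lambda$ of $d$, let $l(\lambda)$ be its length, $\sfS^\lambda$ the irreducible module of the symmetric group~$S_d$, and $\chi^\lambda$ its character. The sum of all permutations of cycle type $\kappa$ acts on $\sfS^\lambda$ by a scalar $\varphi_\kappa(\lambda)$. The sum of all transpositions acts by the sum $c(\lambda)$ of the contents of the boxes of~$\lambda$. In the power sum variables $\bfp=(p_1,p_2,\ldots)$, the Schur function is
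\begin{equation}\label{eq:schur}
s_\lambda(\bfp)=\frac{\dim\sfS^\lambda}{d!}\sum_{|\kappa|=d}\varphi_\kappa(\lambda)p_\kappa,\qquad p_\kappa:=\prod_i p_{\kappa_i}.
\end{equation}

\medskip

Let $D$ be a compact connected oriented surface with $k\ge 1$ boundary circles and Euler characteristic $\eu(D)$. Consider its coverings $f$ of degree $d$, possibly disconnected, with ramification profiles $\kappa^1,\kappa^2,\ldots$ over given interior points and no other ramification. Let $\sigma_i$ be the monodromy along the $i$-th circle. The Frobenius formula (see~\cite[Appendix~A]{LZ04}) and the orthogonality of characters give
\begin{equation}\label{eq:frobenius}
\sum_{[f]}\frac{\prod_{i=1}^k\chi^{\lambda^i}(\sigma_i)}{\sharp\Aut(f)}=
\begin{cases}
\left(\frac{\dim\sfS^\lambda}{d!}\right)^{\eu(D)}\prod_j\varphi_{\kappa^j}(\lambda),&\text{if $\lambda^1=\ldots=\lambda^k=\lambda$},\\
0,&\text{otherwise}.
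\end{cases}
\end{equation}
Gluing two disks, one obtains the generating series $\sum_\lambda s_\lambda(\bfp)s_\lambda(\tbfp)e^{\beta c(\lambda)}$ of closed coverings of~$\CP^1$ with arbitrary profiles over $0$ and $\infty$ and simple ramification elsewhere.

\medskip

\section{Open Hurwitz numbers with boundary branch points}\label{section:open}

\subsection{Definition}

As in~\cite{BTT25}, the unit circle $S^1$ divides $\CP^1$ into the north hemisphere $\CP^1_+\ni 0$ and the south hemisphere $\CP^1_-\ni\infty$. We orient $S^1$ as the boundary of $\CP^1_+$.

\medskip

A holomorphic map $f\colon(C,\d C)\to(\CP^1,S^1)$ extends across $\d C$ by reflection, so it makes sense to speak of its critical points on $\d C$. Such a point is a \emph{fold} if $f$ is given by $z\mapsto\pm z^2$ in local coordinates in which $\d C$ and $S^1$ are the real axes. The \emph{winding number} $w(\gamma)\in\mbZ$ of a component $\gamma$ of $\d C$ is the degree of $f\colon\gamma\to S^1$.

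\begin{definition}\label{definition:open}
Let $\kappa,\tkappa$ be partitions and $m_1,m_2,r\ge 0$. Choose $m_1$ points in $\CP^1_+\backslash\{0\}$, $m_2$~points in $\CP^1_-\backslash\{\infty\}$, and $r$ points on $S^1$, all distinct.
\begin{enumerate}
\item Let $C$ be a compact Riemann surface, possibly disconnected, whose components may have boundary. An \emph{open covering} is a holomorphic map $f\colon(C,\d C)\to(\CP^1,S^1)$, nonconstant on each component, such that:
\begin{enumerate}
\item its ramification profiles over $0$ and $\infty$ are $\kappa$ and $\tkappa$;
\item the $m_1+m_2$ chosen points outside $S^1$ are simple critical values;
\item over each chosen point of $S^1$ there is exactly one critical point, and it is a fold;
\item there are no other critical values.
\end{enumerate}

\smallskip

\item Let $N\ge 1$ and $x=(x_1,\ldots,x_N)\in(\mbC^*)^N$. The \emph{open Hurwitz number} is
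$$
h_N(\kappa,\tkappa,m_1,m_2,r):=\sum_{[f]}\frac{1}{\sharp\Aut(f)}\prod_{\gamma\subset\d C}\left(x_1^{w(\gamma)}+\ldots+x_N^{w(\gamma)}\right).
$$
\end{enumerate}
\end{definition}

For $x=(1,\ldots,1)$, each boundary component has weight $N$. The \emph{open partition function} is
$$
Z_N:=\sum h_N(\kappa,\tkappa,m_1,m_2,r)\,p_\kappa\widetilde p_{\tkappa}\,\frac{\beta_1^{m_1}}{m_1!}\frac{\beta_2^{m_2}}{m_2!}\frac{\beta_0^r}{r!},
$$
where the empty covering contributes $1$. We will see that $h_N$ does not depend on the positions of the chosen points. Hence $\log Z_N$ counts connected coverings.

\medskip

\subsection{Gaussian spaces}

Let $V$ be a space of holomorphic functions of $u$, of finite dimension~$q$. We write $\Wr(V)$ for its Wronskian, defined up to a constant, and
$$
\cD_V=\d^q+a_1(u)\d^{q-1}+a_2(u)\d^{q-2}+\ldots,\qquad \d:=\frac{d}{du},
$$
for the monic differential operator with kernel $V$. For a partition $\mu$ with at most $n$ parts, $\Omega_\mu$~denotes the Schubert cell of $n$-dimensional spaces of polynomials having a basis of degrees $\mu_j+n-j$, $1\le j\le n$. It is an affine space of dimension $|\mu|$. Put $\Phi(u):=\int_0^ue^{-\xi^2/2}d\xi$.

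\begin{definition}
A \emph{Gaussian space of rank $N$} is a space of entire functions
$$
V=P\oplus\spn\left(A_1e^{-u^2/2}+B_1\Phi,\ldots,A_Ne^{-u^2/2}+B_N\Phi\right)
$$
of dimension $n+N$, where $P\subset\mbC[u]$ has dimension $n\ge 0$, $A_a\in\mbC[u]$, and $B_a\in P$.
\end{definition}

Letting $u\to\pm\infty$, we see that $Ae^{-u^2/2}+B\Phi$ is a polynomial only if $A=B=0$. In particular, $P=V\cap\mbC[u]$.

\medskip

Gaussian spaces have convenient coordinates. Choose an integer $h>n$ exceeding the degrees of all polynomials in $P$. For $F\in\mbC[u]$, put
\begin{equation}\label{eq:IJS}
I^\pm F:=\int_{\pm\infty}^u\frac{(u-\xi)^{h-1}}{(h-1)!}F(\xi)e^{-\xi^2/2}d\xi,\qquad JF:=\frac{I^+F+I^-F}{2},\qquad \cS F:=\frac{I^-F-I^+F}{\sqrt{2\pi}}.
\end{equation}
Then $\cS F$ is a polynomial of degree less than $h$, and $\d^hJF=Fe^{-u^2/2}$. Integration by parts gives $JF=Ae^{-u^2/2}+(\cS F)\Phi$ for a polynomial $A$.

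Conversely, let $g=Ae^{-u^2/2}+B\Phi$ with $\deg B<h$. Then $\d^hg=Fe^{-u^2/2}$ for a polynomial~$F$. The difference $g-JF$ is a polynomial, so it is zero by the observation above. Therefore Gaussian spaces are exactly the spaces
\begin{equation}\label{eq:coordinates}
V=P\oplus JR,\qquad R\subset\mbC[u],\quad\dim R=N,\quad\cS R\subset P.
\end{equation}
The space $R$ is recovered as $e^{u^2/2}\d^hV$.

\medskip

We attach to $V$ the following data.
\begin{enumerate}
\item The partition $\lambda(V)$ such that the orders of vanishing at $u=0$ of the nonzero elements of~$V$ are $\lambda_i+n+N-i$, $1\le i\le n+N$.

\smallskip

\item The partition $\mu(V)$ such that $P\in\Omega_\mu$.

\smallskip

\item The dominant weight $\rho(V)=(\rho_1\ge\ldots\ge\rho_N)\in\mbZ^N$ such that $R\in\Omega_{\trho}$, where $\trho_a:=\rho_a+h-n$. It does not depend on $h$. We write $|\rho|:=\sum_a\rho_a$.

\smallskip

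\item The sum $E(V)$ of the zeros of the polynomial $\Wr(P)$, counted with multiplicities. If $P=0$, then $E(V)=0$.
\end{enumerate}

\begin{lemma}\label{lemma:wronskian}
Let $V$ be a Gaussian space of rank $N$.
\begin{enumerate}
\item The function $e^{Nu^2/2}\Wr(V)$ is a polynomial of degree $|\mu|+|\rho|$. Its order of vanishing at $0$ is $|\lambda|$.
\item If this polynomial has no zeros outside the origin, then $E(V)=-\res_{u=0}a_2(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1}. For a $q$-dimensional space of rational functions, the coefficient of $\d^{q-k}$ in its monic operator is $O(u^{-k})$ at infinity. Let $0\ne F\in R$. Since $\cD_P$ kills $\cS F$, the function $e^{u^2/2}\cD_PJF$ is rational. Moreover, $\cD_PJF=\cD_PI^+F$, and
$$
\d^kI^+F\sim(-u)^{k-h}Fe^{-u^2/2}\quad\text{as $u\to+\infty$},\qquad 0\le k\le h.
$$
So this rational function has degree $\deg F+n-h$. Thus $R':=e^{u^2/2}\cD_PV$ is a space of rational functions with a basis of degrees $\rho_a+N-a$. We obtain
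$$
\Wr(V)=\Wr(P)\Wr(\cD_PV)=e^{-Nu^2/2}\Wr(P)\Wr(R').
$$
The last two factors have degrees $|\mu|$ and $|\rho|$, and their product is entire. The order at $0$ is read off from a basis of $V$ with distinct orders of vanishing.

\medskip

{\it 2}. Let $w_P$ and $w_R$ be the logarithmic derivatives of $\Wr(P)$ and $\Wr(R')$. Their sum is $|\lambda|/u$, so at infinity
$$
w_P=\frac{|\mu|}{u}+\frac{E}{u^2}+\ldots,\qquad w_R=\frac{|\rho|}{u}-\frac{E}{u^2}+\ldots.
$$
We have $\cD_V=\big(e^{-u^2/2}\cD_{R'}e^{u^2/2}\big)\circ\cD_P$, and the conjugation replaces $\d$ by $\d+u$. This gives
$$
a_2=\binom{N}{2}(u^2+1)-(N-1)uw_R-Nuw_P+O(u^{-2}).
$$
The coefficient of $u^{-1}$ is $(N-1)E-NE=-E$. It equals the residue at $0$, because $a_2$ is rational and has no other finite poles.
\end{proof}

\begin{definition}
A Gaussian space is \emph{special} if $P$ contains no nonzero constant and $\Wr(V)$ has no zeros outside the origin. We denote by $X_{\lambda,\mu,\rho}$ the set of special spaces of rank $N$ with given $\lambda,\mu,\rho$.
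\end{definition}

The first condition is a normalization: it says that $n=l(\mu)$. The second says that $|\lambda|=|\mu|+|\rho|$.

\medskip

Take $h:=n+|\mu|+1$. By~\eqref{eq:coordinates}, $X_{\lambda,\mu,\rho}$ lies in the affine space $\Omega_\mu\times\Omega_{\trho}$, which has dimension $|\lambda|+N(h-n)$. The condition $\cS R\subset P$ consists of $N(h-n)$ equations. The condition on the orders at $0$ says that the space of jets of $V$ lies in a Schubert cell of codimension $|\lambda|$, so locally it consists of $|\lambda|$ equations. Hence there are as many equations as unknowns. We will prove that all solutions are isolated, and we denote by $m(V)\ge 1$ the multiplicity of the solution~$V$.

\medskip

\subsection{Open partition function as a sum over Gaussian spaces}

Let $\ch_\rho$ be the character of the irreducible $GL_N$-module with highest weight $\rho$.

\begin{theorem}\label{theorem:main}
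Let $N\ge 1$. For given $\lambda$ and $\mu$ there are finitely many special Gaussian spaces of rank $N$, and each of them has a basis of real functions. We have
\begin{equation}\label{eq:main}
Z_N=\sum_Vm(V)\,s_{\lambda(V)}(\bfp)\,s_{\mu(V)}(\tbfp)\,\ch_{\rho(V)}(x)\,e^{\beta_1c(\lambda(V))+\beta_2c(\mu(V))+\beta_0E(V)},
\end{equation}
where the sum is over all special Gaussian spaces of rank $N$.
\end{theorem}

\begin{proof}
We divide the argument into four steps.
\begin{enumerate}
\item Lemma~\ref{lemma:gluing} represents a fold by an operator $Q$ on colored matchings.

\smallskip

\item Lemma~\ref{lemma:decomposition} splits $Q$ into blocks $M_{\lambda,\mu,\rho}$ and expresses $Z_N$ through their traces.

\smallskip

\item Lemma~\ref{lemma:contraction} realizes each block as a limit of Gaudin Hamiltonians.

\smallskip

\item Proposition~\ref{proposition:spectrum} passes to the limit in the corresponding Schubert problem and finds the spectrum of each block.
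\end{enumerate}

\medskip

Take a set of $d_1$ \emph{north sheets} and a set of $d_2$ \emph{south sheets}. A \emph{colored matching} is a partial matching between them, together with a color $a\in\{1,\ldots,N\}$ for each unmatched sheet. Let $\cH$ be the vector space with the colored matchings as a basis. The group $S_{d_1}\times S_{d_2}\times GL_N$ acts on it, where an unmatched north sheet carries $\mbC^N$ and an unmatched south sheet carries $(\mbC^N)^*$.

Define $Q\colon\cH\to\cH$ as the sum of all moves of the following two kinds: separate a matched pair and give its two sheets a common color, or match an unmatched north sheet with an unmatched south sheet of the same color.

\begin{lemma}\label{lemma:gluing}
An open covering is the same as a pair of coverings of the two closed hemispheres, unramified near $S^1$, together with a gluing along $S^1$. Suppose that the two coverings have monodromies $\sigma_1\in S_{d_1}$ and $\sigma_2\in S_{d_2}$ along $S^1$. Then the number of gluings with folds over $r$ given points, counted with the weight $\prod_\gamma\sum_ax_a^{w(\gamma)}$, is $\tr_\cH\big((\sigma_1,\sigma_2,x)\,Q^r\big)$.
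\end{lemma}
\begin{proof}
Cutting $C$ along $f^{-1}(S^1)$ gives the two coverings. Over a regular value in $S^1$, an interior point of $C$ is adjacent to one north and one south sheet, while a boundary point is adjacent to a single sheet. So the gluing is described by a locally constant partial matching. By the local form of a fold, exactly one pair is added or removed at each of the $r$ points. On the side where the two sheets of this pair are unmatched, they belong to the same component of $\d C$. Conversely, any such family of matchings gives a surface with a map to the sphere having the required local forms, and the complex structure is pulled back from the target.

Expanding the weight amounts to giving each component $\gamma$ a color $a$ and the weight $x_a^{w(\gamma)}$. Colorings of the components are the same as locally constant colorings of the unmatched sheets that agree at the folds. Over a base point of $S^1$, the number $w(\gamma)$ is the number of unmatched north sheets on $\gamma$ minus the number of unmatched south sheets on $\gamma$. Going once around $S^1$, we therefore obtain a sequence of $r$ moves whose end is identified with its beginning by the monodromy, with the weight given by the action of $x$. These are the terms of the trace.
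\end{proof}

\medskip

Let $n\ge 0$. We label the basis of $\mbC^{N+n}$ by the colors $a$, followed by $n$ further indices $j$. Let $e_{\alpha\beta}\in\gl_{N+n}$ be the matrix units and $\fl:=\gl_N\oplus\gl_n$. Let $L_\lambda$ be the irreducible $\gl_{N+n}$-module with highest weight $\lambda$; it is zero if $l(\lambda)>N+n$. Let $\mbC[y]$ be the algebra of polynomials in variables $y_{ja}$, viewed as the $\fl$-module $\mathrm{Sym}\big(\mbC^n\otimes(\mbC^N)^*\big)$. The operators
$$
Q_+:=\sum_{a,j}e_{aj}\,y_{ja},\qquad Q_-:=\sum_{a,j}e_{ja}\frac{\d}{\d y_{ja}}
$$
act on $L_\lambda\otimes\mbC[y]$ and commute with $\fl$. For $n\ge l(\mu)$, denote by $M_{\lambda,\mu,\rho}\subset L_\lambda\otimes\mbC[y]$ the space of $\fl$-highest vectors of weight $(\rho,\mu)$. Its elements have degree at most $|\mu|$ in $y$.

\begin{lemma}\label{lemma:decomposition}
The space $M_{\lambda,\mu,\rho}$, with the operator $Q_++Q_-$, does not depend on $n\ge l(\mu)$. There is an isomorphism
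$$
\cH\cong\bigoplus_{|\lambda|=d_1,\ |\mu|=d_2,\ \rho}\sfS^\lambda\otimes\sfS^\mu\otimes L^{GL_N}_\rho\otimes M_{\lambda,\mu,\rho}
$$
of $S_{d_1}\times S_{d_2}\times GL_N$-modules, under which $Q$ acts as $Q_++Q_-$ on the last factors.
\end{lemma}
\begin{proof}
By Schur--Weyl duality, $(\mbC^{N+n})^{\otimes d_1}\otimes\mbC[y]=\bigoplus_\lambda\sfS^\lambda\otimes L_\lambda\otimes\mbC[y]$. A vector of $\gl_n$-weight $\mu$ in this space involves only the first $l(\mu)$ indices $j$. The remaining indices impose no highest weight conditions and do not contribute to $Q_\pm$. This proves the first claim.

Now take $n=d_2$ and consider the subspace of $\gl_n$-weight $(1,\ldots,1)$. In each of its basis monomials, every index $j$ occurs exactly once. It occurs either in a tensor factor, which means that the south sheet $j$ is matched with that north sheet, or in a variable $y_{ja}$, which means that it is unmatched and has color $a$. So this subspace is $\cH$, and $Q_+$ and $Q_-$ are the two kinds of moves. Finally, the subspace of weight $(1,\ldots,1)$ in the irreducible $GL_n$-module with highest weight $\mu$, $|\mu|=n$, is $\sfS^\mu$.
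\end{proof}

We write $Q$ also for $Q_++Q_-$. The two lemmas, together with~\eqref{eq:schur} and formula~\eqref{eq:frobenius} for a disk, give
\begin{equation}\label{eq:trace}
Z_N=\sum_{\lambda,\mu,\rho}s_\lambda(\bfp)s_\mu(\tbfp)\ch_\rho(x)\,e^{\beta_1c(\lambda)+\beta_2c(\mu)}\tr_{M_{\lambda,\mu,\rho}}e^{\beta_0Q}.
\end{equation}

\medskip

From now on we fix $\lambda,\mu,\rho$ and put $n:=l(\mu)$ and $h:=n+|\mu|+1$. We may assume that
$$
|\lambda|=|\mu|+|\rho|,\qquad l(\lambda)\le N+n,\qquad\rho_N\ge n-h,
$$
since otherwise $M_{\lambda,\mu,\rho}$ is zero and $X_{\lambda,\mu,\rho}$ is empty.

Let $K$ be a large integer and $b:=\sqrt{2K}$. Let $W_K$ be the irreducible $\gl_{N+n}$-module with highest weight $(K^N,0^n)$. Denote by $M_K$ the space of $\gl_{N+n}$-highest vectors of weight
$$
\nu_K:=(2K+\rho_1,\ldots,2K+\rho_N,\mu_1,\ldots,\mu_n)
$$
in $L_\lambda\otimes W_K\otimes W_K$. We label the two copies of $W_K$ by $+$ and $-$. The operator
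$$
H_K:=\frac{1}{b}\sum_{\alpha,\beta}e_{\alpha\beta}\left(e^-_{\beta\alpha}-e^+_{\beta\alpha}\right),
$$
where $e_{\alpha\beta}$ acts on $L_\lambda$, commutes with $\gl_{N+n}$ and so preserves $M_K$.

\begin{lemma}\label{lemma:contraction}
There are isomorphisms $M_K\cong M_{\lambda,\mu,\rho}$ under which $H_K\to Q$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Realize $W_K$ by polynomials on the big cell of the Grassmannian. With $\d_{ja}:=\d/\d y_{ja}$, the action is
\begin{align*}
e_{aj}&=\d_{ja},& e_{ja}&=Ky_{ja}-\sum_{j',a'}y_{ja'}y_{j'a}\d_{j'a'},\\
e_{jj'}&=\sum_ay_{ja}\d_{j'a},& e_{aa'}&=K\delta_{aa'}-\sum_jy_{ja'}\d_{ja}.
\end{align*}
The submodule $W_K\subset\mbC[y]$ is spanned by the products of at most $K$ minors of the matrix $(y_{ja})$, so it contains all polynomials of degree at most $K$. Vectors of weight $\nu_K$ have degree at most~$|\mu|$. Hence, for $K\ge|\mu|$, we may compute $M_K$ in $L_\lambda\otimes\mbC[y^+,y^-]$.

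Write $y^\pm=v\mp y$. A vector $G$ is highest if and only if it is $\fl$-highest and
$$
\Big(e_{aj}+\frac{\d}{\d v_{ja}}\Big)G=0\qquad\text{for all $a,j$}.
$$
The operators $e_{aj}$ on $L_\lambda$ commute and are nilpotent, so the solutions of these equations are $G=\exp\big(-\sum v_{ja}e_{aj}\big)g(y)$ with arbitrary $g\in L_\lambda\otimes\mbC[y]$. The map $G\mapsto g=G|_{v=0}$ is $\fl$-equivariant up to the shift of weights by $((2K)^N,0^n)$. It therefore identifies $M_K$ with $M_{\lambda,\mu,\rho}$.

Under this identification,
$$
bH_K=2KQ_++Q_-+\Theta,
$$
where $\Theta$ does not depend on $K$; the terms $K\delta_{aa'}$ from the two copies cancel. Each term of $\Theta$ contains one derivative in $y^\pm$, multiplied by one or two variables $y^\pm$. At $v=0$ we have $y^\pm=\mp y$, and the derivative in $y^\pm_{ja}$ acts on $g$ as $\frac12(-e_{aj}\mp\d_{ja})$. So $\Theta$ does not decrease the degree in $y$. Let $\delta$ be the degree operator. Since $2K=b^2$, we get
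$$
b^{-\delta}H_Kb^{\delta}=Q_++Q_-+O(b^{-1})
$$
on the finite-dimensional space $M_{\lambda,\mu,\rho}$.
\end{proof}

\medskip

Let $X_K$ be the set of spaces of polynomials of dimension $N+n$ that lie in $\Omega_{\nu_K}$ and have the orders of vanishing given by $\lambda$ at $0$ and by $(K^N)$ at $b$ and at $-b$. We apply Theorem~\ref{theorem:MTV} with these three points. It says that $X_K$ is a transversal intersection of Schubert varieties and that its points are real. The scalar terms in~\eqref{eq:gaudin eigenvalue} coming from $b$ and $-b$ cancel, so the eigenvalues of $H_K$ on $M_K$ are the numbers
\begin{equation}\label{eq:eigenvalues K}
-\res_{u=0}a_2(u),\qquad V\in X_K.
\end{equation}

\begin{proposition}\label{proposition:spectrum}
The set $X_{\lambda,\mu,\rho}$ is finite, its points are real, and
$$
\det\nolimits_{M_{\lambda,\mu,\rho}}(z-Q)=\prod_{V\in X_{\lambda,\mu,\rho}}\big(z-E(V)\big)^{m(V)}.
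$$
\end{proposition}
\begin{proof}
We include $X_K$ and $X_{\lambda,\mu,\rho}$ in one holomorphic family with parameter $\eps=1/K$.

\medskip

{\it The family}. Put $\omega_\eps(u):=(1-\eps u^2/2)^{1/\eps+n-h}$. This function is holomorphic for $|u|<2$ and small $|\eps|$, and $\omega_0=e^{-u^2/2}$. For $\eps=1/K$, it is a polynomial with zeros of order $K+n-h$ at~$\pm b$. For such $\eps$, define $I^\pm_\eps$, $J_\eps$, and $\cS_\eps$ by~\eqref{eq:IJS}, with $\pm\infty$, $e^{-\xi^2/2}$, and $\sqrt{2\pi}$ replaced by $\pm b$, $\omega_\eps(\xi)$, and $\int_{-b}^b\omega_\eps\,d\xi$. Then
$$
J_\eps F=\int_0^u\frac{(u-\xi)^{h-1}}{(h-1)!}F\omega_\eps\,d\xi-\frac12\int_{-b}^b\sgn(\xi)\frac{(u-\xi)^{h-1}}{(h-1)!}F\omega_\eps\,d\xi.
$$
The second term and $\cS_\eps F$ are polynomials in $u$ of degree less than $h$. Since $\omega_\eps$ is even, their coefficients are fixed linear combinations of the moments
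$$
\int_0^b\xi^{2k+1}\omega_\eps\,d\xi=\frac{2^kk!}{\prod_{i=1}^{k+1}\big(1+\eps(n-h+i)\big)},\qquad
\frac{\int_{-b}^b\xi^{2k}\omega_\eps\,d\xi}{\int_{-b}^b\omega_\eps\,d\xi}=\prod_{i=1}^k\frac{2i-1}{1+\eps(n-h+i+\frac12)}.
$$
These are rational functions of $\eps$, and their values at $\eps=0$ are the corresponding Gaussian moments. Thus, on polynomials of bounded degree, $J_\eps$ and $\cS_\eps$ extend holomorphically to a disk $\Delta\ni 0$, with $J_0=J$ and $\cS_0=\cS$. We always have $\d^hJ_\eps F=F\omega_\eps$. Consequently,
$$
V_\eps(P,R):=P\oplus J_\eps R
$$
has dimension $N+n$ for all $P$ and $R$ in the closed Schubert varieties $\overline\Omega_\mu$ and $\overline\Omega_{\trho}$.

Let $Y\subset\Delta\times\overline\Omega_\mu\times\overline\Omega_{\trho}$ be the locus where $\cS_\eps R\subset P$ and, for every $i$, the space $V_\eps(P,R)$ contains $i$ independent functions vanishing at $0$ to order at least $\lambda_i+n+N-i$. These conditions are closed, so the projection $Y\to\Delta$ is proper. We denote its fibers by $Y_\eps$.

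\medskip

{\it The fiber over $0$}. A point of $Y_0$ gives a Gaussian space $V$ with $\mu(V)\le\mu$, $\rho(V)\le\rho$, and $\lambda(V)\ge\lambda$ componentwise. Lemma~\ref{lemma:wronskian} gives
$$
|\lambda|\le|\lambda(V)|\le|\mu(V)|+|\rho(V)|\le|\mu|+|\rho|=|\lambda|.
$$
So all these inequalities are equalities, and $Y_0=X_{\lambda,\mu,\rho}$. In particular, the projective variety~$Y_0$ lies in the affine space $\Omega_\mu\times\Omega_{\trho}$, and hence it is finite.

By properness, for small $\eps$ the fiber $Y_\eps$ lies in an arbitrarily small neighborhood of $Y_0$. Near each point $V\in Y_0$, it is defined in $\Omega_\mu\times\Omega_{\trho}$ by as many equations as unknowns. The equations depend holomorphically on $\eps$, and for $\eps=0$ they are the ones that define $m(V)$. Therefore exactly $m(V)$ points of $Y_\eps$, counted with multiplicities, tend to $V$ as $\eps\to 0$.

\medskip

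{\it The fiber over $\eps=1/K$}. We claim that for large $K$ the map $(P,R)\mapsto V_\eps(P,R)$ is a bijection $Y_\eps\to X_K$, and that all points of $Y_\eps$ have multiplicity one.

Let $(P,R)\in Y_\eps$ and $V=V_\eps(P,R)$. The condition $\cS_\eps R\subset P$ gives
\begin{equation}\label{eq:two decompositions}
V=P\oplus I^+_\eps R=P\oplus I^-_\eps R.
\end{equation}
The polynomials in $I^\pm_\eps R$ vanish at $\pm b$ to order at least $K+n$. Having $N$ independent such polynomials is the closed Schubert condition $(K^N)$ at $\pm b$. Their degrees are
$$
2(K+n-h)+(\trho_a+N-a)+h=2K+\rho_a+N+n-a,
$$
so $V\in\Omega_{\nu_K}$. The degree of $\Wr(V)$ is $2KN+|\lambda|$, which leaves no room for higher orders of vanishing at $0$ or $\pm b$. Thus $V\in X_K$.

Conversely, let $V\in X_K$. Its elements of degree less than $h$ form a space $P\in\Omega_\mu$. Its elements vanishing at $\pm b$ to order at least $K+n$ form an $N$-dimensional space $V_\pm$. Since $K+n\ge h$, we have $V=P\oplus V_\pm$. So all polynomials in $\d^hV=\d^hV_\pm$ are divisible by $\omega_\eps$. The same count of degrees shows that $R:=\omega_\eps^{-1}\d^hV$ belongs to $\Omega_{\trho}$. Taylor's formula at $\pm b$ gives $V_\pm=I^\pm_\eps R$. Hence $\cS_\eps R$ consists of elements of $V$ of degree less than $h$, and so it lies in $P$. This constructs the inverse map.

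The formulas $P=\ker\d^h|_V$ and $R=\omega_\eps^{-1}\d^hV$ also show that $(P,R)\mapsto V_\eps(P,R)$ is an immersion. The decompositions~\eqref{eq:two decompositions} hold for any first-order deformation of $(P,R)$ satisfying the equations of $Y_\eps$. So a tangent vector to the scheme $Y_\eps$ is mapped to a vector tangent to all four Schubert varieties, and it vanishes by transversality. This proves the claim.

\medskip

{\it The limit}. We have shown that, as $K\to\infty$, the points of $X_K$ converge to the points $V\in X_{\lambda,\mu,\rho}$, with exactly $m(V)$ of them converging to $V$. The former are real, so the latter are real too.

The coefficient $a_2$ is a ratio of two determinants in the derivatives of a basis, and the denominator is the Wronskian. Both on $X_K$ and on $X_{\lambda,\mu,\rho}$, the Wronskian has no zeros in $0<|u|\le 1$. So the residue in~\eqref{eq:eigenvalues K} is an integral over $|u|=1$, and it passes to the limit. By Lemma~\ref{lemma:wronskian}, the limit of~\eqref{eq:eigenvalues K} is $E(V)$. On the other hand, by Lemma~\ref{lemma:contraction}, the characteristic polynomial of $H_K$ tends to that of $Q$.
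\end{proof}

For given $\lambda$ and $\mu$, the space $M_{\lambda,\mu,\rho}$ is nonzero for only finitely many $\rho$. The theorem now follows from Proposition~\ref{proposition:spectrum} and formula~\eqref{eq:trace}.
\end{proof}

\medskip

\begin{example}
Let $\lambda=\mu=(1)$. For $t\ne 0$, put $y:=u-t$ and
$$
V:=\spn\left(y,\ y\Phi+e^{-u^2/2},\ e^{-u^2/2},\ ye^{-u^2/2},\ \ldots,\ y^{N-2}e^{-u^2/2}\right).
$$
Here $P=\spn(y)$, and one computes $ye^{u^2/2}\cD_PV=\spn(1+ty,y^2,\ldots,y^N)$. Hence $\rho=0$, $E=t$, and $\Wr(V)=(N+ty)e^{-Nu^2/2}$. So $V$ is special exactly when $t=\pm\sqrt N$. These two spaces account for the two-dimensional block with $\rho=0$. For $N\ge 2$ there is one more block, with $\rho=(1,0,\ldots,0,-1)$. It is one-dimensional, and $Q$ vanishes on it. For $x=(1,\ldots,1)$, the coefficient of $p_1\widetilde p_1$ in~\eqref{eq:main} is therefore
$$
2\cosh\big(\sqrt N\beta_0\big)+N^2-1.
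$$
This agrees with the direct count. For $r=0$ we have a sphere and a pair of disks, of total weight $1+N^2$. For $r=2k>0$ there are two ways to glue the hemispheres along $k$ alternate arcs, and each gives $k$ boundary components.
\end{example}

\begin{remark}
The points of $X_K$ have multiplicity one. We have not proved that they stay distinct in the limit, that is, that $m(V)=1$ always. Theorem~\ref{theorem:main} does not depend on this.
\end{remark}

\medskip

\subsection{Topological types and other targets}

For an open covering, $C$ is glued from coverings of the two hemispheres along $r/2$ arcs and some circles. Therefore
\begin{equation}\label{eq:euler}
\eu(C)=l(\kappa)+l(\tkappa)-m_1-m_2-\frac r2.
\end{equation}
For connected $C$, the genus is thus determined by the number of boundary components.

\begin{corollary}\label{corollary:types}
Formula~\eqref{eq:main} determines the number of connected open coverings with given $\kappa,\tkappa,m_1,m_2,r$, with a given number of boundary components, and with given winding numbers.
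\end{corollary}
\begin{proof}
Give a component of winding number $w$ the weight $t_w$, where the $t_w$ are independent variables. The count of connected coverings is a polynomial in $t_{-k},\ldots,t_k$ for some $k$. The series $\log Z_N$ gives its values at $t_w=\sum_ax_a^w$. For each $N>2k$, the functions $t_w$ of $x$ with $0<|w|\le k$ are algebraically independent, and $t_0=N$. As $N$ takes infinitely many values, the polynomial is determined.
\end{proof}

Doubling turns a connected open covering with $\d C\ne\emptyset$ into a real meromorphic function on a separating real curve with a chosen half, and the components of $\d C$ become the ovals. So the corollary counts such functions for each topological type of the curve. The numbers of~\cite{BTT25} correspond to $r=0$, $\kappa=(1,\ldots,1)$, and $t_w=\pm N$, with the sign depending on the sign of~$w$.

\begin{remark}
For $x=(1,\ldots,1)$, the coefficients of $Z_N$ are polynomials in $N$, so they make sense for all $N\in\mbZ$. The number of boundary components has the same parity as $\eu(C)$. Hence~\eqref{eq:euler} gives
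$$
Z_{-N}(\bfp,\tbfp,\beta_1,\beta_2,\beta_0)=Z_N(-\bfp,-\tbfp,-\beta_1,-\beta_2,\sqrt{-1}\,\beta_0),
$$
and Theorem~\ref{theorem:main} covers negative $N$ as well.
\end{remark}

\medskip

Now let $\Sigma$ be a closed Riemann surface with disjoint oriented analytic circles $\Gamma_1,\ldots,\Gamma_k$, $k\ge 1$. For each component $D$ of their complement, fix a degree $d_D$ and profiles $\kappa^{D,1},\kappa^{D,2},\ldots$ over given points of $D$. On each $\Gamma_i$ fix $r_i$ points, and choose $x^{(i)}\in(\mbC^*)^{N_i}$. Open coverings $(C,\d C)\to(\Sigma,\bigcup\Gamma_i)$ with these profiles and with folds over these points are defined as in Definition~\ref{definition:open}. A boundary component over $\Gamma_i$ is weighted using $x^{(i)}$.

\begin{theorem}\label{theorem:target}
The weighted number of such coverings is
$$
\sum_{(\lambda_D)}\ \prod_D\Bigg[\left(\frac{\dim\sfS^{\lambda_D}}{d_D!}\right)^{\eu(D)}\prod_j\varphi_{\kappa^{D,j}}(\lambda_D)\Bigg]\prod_{i=1}^k\Bigg[\sum_Vm(V)\ch_{\rho(V)}(x^{(i)})E(V)^{r_i}\Bigg].
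$$
Here $\lambda_D$ runs over the partitions of $d_D$. The $i$-th inner sum is over the special Gaussian spaces of rank $N_i$ for which $\lambda(V)$ and $\mu(V)$ are the partitions on the left and on the right of $\Gamma_i$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma:gluing} concerns only a neighborhood of the circle, so it applies to each $\Gamma_i$. By Lemma~\ref{lemma:decomposition} and Proposition~\ref{proposition:spectrum}, the weighted number of gluings along $\Gamma_i$ is
$$
\sum_Vm(V)\,\chi^{\lambda(V)}(\sigma_1)\,\chi^{\mu(V)}(\sigma_2)\,\ch_{\rho(V)}(x^{(i)})E(V)^{r_i},
$$
where $\sigma_1$ and $\sigma_2$ are the monodromies on its two sides. It remains to sum over the coverings of each $D$ using~\eqref{eq:frobenius}.
\end{proof}

\medskip

\appendix

\section{Gaudin model and Schubert calculus}\label{section:gaudin}

Let $b_1,\ldots,b_k$ be distinct real numbers. Let $\nu^1,\ldots,\nu^k$ and $\nu$ be partitions with at most $q$ parts such that $|\nu|=\sum_s|\nu^s|$. Consider the set $X$ of $q$-dimensional spaces of polynomials $V\in\Omega_\nu$ whose orders of vanishing at each $b_s$ are $\nu^s_i+q-i$, $1\le i\le q$. It is the intersection of $k+1$ Schubert varieties in a Grassmannian, taken with respect to the osculating flags at $b_1,\ldots,b_k,\infty$. Let $M$ be the space of highest vectors of weight $\nu$ in the $\gl_q$-module $L_{\nu^1}\otimes\ldots\otimes L_{\nu^k}$.

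\begin{theorem}[{\cite[Sections~5 and~6]{MTV09b}}]\label{theorem:MTV}
The intersection $X$ is transversal, and its points are real. The space $M$ has a basis $(v_V)_{V\in X}$ of common eigenvectors of the coefficients of the differential operator
$$
\rdet\bigg(\delta_{\alpha\beta}\d-\sum_{s=1}^k\frac{e^{(s)}_{\beta\alpha}}{u-b_s}\bigg)_{1\le\alpha,\beta\le q},
$$
where $\rdet$ is the row determinant. On $v_V$, this operator acts as $\cD_V$.
\end{theorem}

We use only the coefficient of $\d^{q-2}$. Taking its residue at $b_s$, we obtain
\begin{equation}\label{eq:gaudin eigenvalue}
\sum_{t\ne s}\frac{|\nu^s||\nu^t|-\sum_{\alpha,\beta}e^{(s)}_{\alpha\beta}e^{(t)}_{\beta\alpha}}{b_s-b_t}\,v_V=\big(\res_{u=b_s}a_2(u)\big)\,v_V.
\end{equation}

\medskip

\section{Gaussian spaces and B\"acklund--Darboux transformations}\label{section:bd}

This appendix is not used in the proofs. Let $V=\spn(g_1,\ldots,g_q)$ be a space of entire functions. Put $g_i(\mathbf t):=\exp\big(\sum_{k\ge 2}t_k\d^k\big)g_i\big|_{u=t_1}$, a formal series in $t_2,t_3,\ldots$. The Wronskian
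$$
\tau_V:=\det\big(\d_{t_1}^{j-1}g_i(\mathbf t)\big)_{1\le i,j\le q}
$$
is a tau-function of the KP hierarchy, and its restriction to $t_{\ge 2}=0$ is $\Wr(V)$. Adding one function to $V$ changes $\tau_V$ by a forward B\"acklund--Darboux transformation (see~\cite{Dic03}). Here one expands around a value of $t_1$ at which the Wronskians do not vanish.

By the Cauchy--Binet and Jacobi--Trudi formulas, $\tau_V$ is a linear combination of Schur functions $s_\kappa$ in the variables $p_k=kt_k$. The coefficient of $s_\kappa$ is the minor of the matrix $\big(g_i^{(m)}(0)\big)$ in the columns $m=\kappa_j+q-j$.

\medskip

Let $V\supset P$ be a special Gaussian space of rank $N$. Any flag $P=V_0\subset V_1\subset\ldots\subset V_N=V$ gives $N$ consecutive steps of the mKP hierarchy. They lead from the polynomial tau-function~$\tau_P$, whose term of highest degree is proportional to $s_\mu$, to the tau-function $\tau_V$, whose term of lowest degree is proportional to $s_\lambda$. Up to a constant,
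$$
\tau_V(u,0,0,\ldots)=u^{|\lambda|}e^{-Nu^2/2},
$$
and $E(V)$ is the sum of the zeros of $\tau_P(u,0,0,\ldots)$. So the two Schur functions in each term of~\eqref{eq:main} are the extreme terms of the tau-functions on the two sides of the equator.

In the signed count of~\cite{BTT25}, the equator inserts $N$ fermions, with a character of $GL_N$ as the coefficient. This corresponds to pairs $P\subset V$ of spaces spanned by monomials. In the count without signs, the Gaussian spaces take their place.

\begin{thebibliography}{MTV09b}

\bibitem[ABT17]{ABT17} A. Alexandrov, A. Buryak, R. J. Tessler. {\it Refined open intersection numbers and the Kontsevich--Penner matrix model}. J. High Energy Phys. (2017), no. 3, 123.

\bibitem[AN06]{AN06} A. Alexeevski, S. Natanzon. {\it Noncommutative two-dimensional topological field theories and Hurwitz numbers for real algebraic curves}. Selecta Math. 12 (2006), 307--377.

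\bibitem[Arn92]{Arn92} V. I. Arnold. {\it The calculus of snakes and the combinatorics of Bernoulli, Euler and Springer numbers of Coxeter groups}. Russian Math. Surveys 47 (1992), no. 1, 1--51.

\bibitem[BTT25]{BTT25} A. Buryak, R. J. Tessler, M. Troshkin. {\it Open Hurwitz numbers and the mKP hierarchy}. arXiv:2510.08038.

\bibitem[Dic03]{Dic03} L. A. Dickey. {\it Soliton equations and Hamiltonian systems}. Second edition. World Scientific, 2003.

\bibitem[EG02]{EG02} A. Eremenko, A. Gabrielov. {\it Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry}. Ann. of Math. 155 (2002), 105--129.

\bibitem[FFT10]{FFT10} B. Feigin, E. Frenkel, V. Toledano Laredo. {\it Gaudin models with irregular singularities}. Adv. Math. 223 (2010), 873--948.

\bibitem[FH98]{FH98} J. Friedman, P. Hanlon. {\it On the Betti numbers of chessboard complexes}. J. Algebraic Combin. 8 (1998), 193--203.

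\bibitem[GMR16]{GMR16} M. Guay-Paquet, H. Markwig, J. Rau. {\it The combinatorics of real double Hurwitz numbers with real positive branch points}. Int. Math. Res. Not. (2016), no. 1, 258--293.

\bibitem[HP40]{HP40} T. Holstein, H. Primakoff. {\it Field dependence of the intrinsic domain magnetization of a ferromagnet}. Phys. Rev. 58 (1940), 1098--1113.

\bibitem[KLN21]{KLN21} M. Kazarian, S. Lando, S. Natanzon. {\it On framed simple purely real Hurwitz numbers}. Izv. Math. 85 (2021); arXiv:1809.04340.

\bibitem[LZ04]{LZ04} S. K. Lando, A. K. Zvonkin. {\it Graphs on surfaces and their applications}. With an appendix by D. Zagier. Springer, 2004.

\bibitem[MTV09a]{MTV09a} E. Mukhin, V. Tarasov, A. Varchenko. {\it The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}. Ann. of Math. 170 (2009), 863--881.

\bibitem[MTV09b]{MTV09b} E. Mukhin, V. Tarasov, A. Varchenko. {\it Schubert calculus and representations of the general linear group}. J. Amer. Math. Soc. 22 (2009), 909--940.

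\bibitem[Nat10]{Nat10} S. M. Natanzon. {\it Simple Hurwitz numbers of a disk}. Funct. Anal. Appl. 44 (2010), 36--47.

\bibitem[Oko00]{Oko00} A. Okounkov. {\it Toda equations for Hurwitz numbers}. Math. Res. Lett. 7 (2000), 447--453.

\bibitem[PST24]{PST24} R. Pandharipande, J. P. Solomon, R. J. Tessler. {\it Intersection theory on moduli of disks, open KdV and Virasoro}. Geom. Topol. 28 (2024), 2483--2567.

\bibitem[Rau19]{Rau19} J. Rau. {\it Lower bounds and asymptotics of real double Hurwitz numbers}. Math. Ann. 375 (2019), 895--915.

\bibitem[Rem19]{Rem19} G. Rembado. {\it Simply-laced quantum connections generalising KZ}. Comm. Math. Phys. 368 (2019), 1--54.

\bibitem[SV03]{SV03} B. Shapiro, A. Vainshtein. {\it Counting real rational functions with all real critical values}. Mosc. Math. J. 3 (2003), 647--659.

\bibitem[Wan25]{Wan25} G. Wang. {\it The identification of the extended refined open partition function and the Kontsevich--Penner matrix model}. arXiv:2511.16919.

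\end{thebibliography}

\end{document}
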